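\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}

\title{Exact solution for the phase ordering kinetics of vortices in a nonequilibrium exciton-polariton condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I derive the equations of motion of well separated vortices in a nonresonantly pumped, weakly dissipative polariton condensate. When energy relaxation dominates over gain saturation, the radial force between like vortices cancels at leading order. I show that the resulting many-vortex problem is exactly solvable. Vortices that start at independent uniform positions remain independent and uniform, and their number is a Markov chain with known rates. This gives the dynamical exponent $z=2$ with its amplitude, the full finite-size crossover, and the collapse of the correlation function onto an explicit scaling function. Without energy relaxation, the regime in which $z\approx1$ was reported, the same equations allow no annihilation at all.
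\end{abstract}

\maketitle

\section{Introduction}

The late stage of ordering after a quench is one of the clearest examples of universality far from equilibrium. Very different systems pass through a sequence of statistically similar states, labeled by one growing length $L(t)$~\cite{Bray}. For a complex order parameter in two dimensions, the pace is set by the annihilation of vortices with antivortices. The accepted law $L\sim(t/\ln t)^{1/2}$ rests on scaling arguments and on simulations~\cite{Bray,Yurke}. To my knowledge, the underlying problem of many annihilating vortices with long-range forces has no known exact solution.

Kulczykowski and Matuszewski~\cite{KM} brought this question to exciton-polariton condensates. Their simulations gave a collapse of the correlation function, with $z\approx2$ for a sample with energy relaxation and $z\approx1$ for a long-lived sample without it. Comaron {\it et al.}~\cite{Comaron} found numerically that $z\approx2$ at late times for several pumping schemes, and that early-time fits can give $z\approx1$. Exponents below 2 have since been reported for weakly damped Bose gases~\cite{Groszek}. It is also known that the flows emitted by nonequilibrium vortices can turn attraction into repulsion~\cite{Wachtel,Gladilin,Zamora}.

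The annihilating vortex gas itself has been treated by scaling and self-consistent approximations~\cite{Ispolatov,Ginzburg}, by a Gaussian closure~\cite{Mazenko}, and by point-vortex simulations~\cite{Chesler}. Van Meurs and Tardy~\cite{Tardy} recently proved that signed Brownian Coulomb particles in the plane annihilate through binary collisions, until only one sign is left. Their theorem does not give a decay law.

Here I obtain the coarsening law analytically, without any assumption of scaling or any closure. I first reduce the model of Ref.~\cite{KM} to a gas of point vortices. In the limit of weak gain saturation this gas has a property that the vortex gas of the XY model lacks: like vortices circle each other without repelling. I then solve it exactly, for any number of vortices and any strength of the noise acting on them. I also bound the error made when a small repulsion is present.

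The two steps have different status. The reduction is a formal matched asymptotic expansion, valid at leading order in the logarithm of the vortex spacing. The results for the vortex gas are proved. The exact solution concerns uncorrelated initial positions, and I do not prove that every quench leads to the same amplitudes.

The property to be established is the scaling form of the equal-time coherence,
\begin{equation}\label{scaling}
g^{(1)}(d,t)=f\big(d/L(t)\big),
\end{equation}
where $L\sim t^{1/z}$ up to logarithms. As in Ref.~\cite{KM}, $L$ is normalized by $f(1)=1/4$.

\section{Model}

In units $\hbar=m^*=1$, the condensate $\psi$ and the reservoir density $n_R$ obey~\cite{WC,KM}
\begin{align}\label{GPE}
i\,\dd\psi={}&\Big[-\frac{1-iA}{2}\nabla^2+g_C|\psi|^2+g_Rn_R\nonumber\\
&+\frac i2(Rn_R-\gamma_C)\Big]\psi\,\dd t+\dd W,\\
\partial_tn_R={}&P-(\gamma_R+R|\psi|^2)n_R.\nonumber
\end{align}
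Here $A\ge0$ is the energy relaxation constant, $g_C$ and $g_R$ are interaction constants, $\gamma_C$ and $\gamma_R$ are loss rates, $R$ is the scattering rate, $P$ is the pump, and $\dd W$ is noise. The uniform condensate has density $\rho_0=P/\gamma_C-\gamma_R/R$. Put $\Gamma=\gamma_R+R\rho_0$. A slow density change $\delta\rho$ shifts the potential by $\delta U=(g_C-g_R\gamma_C/\Gamma)\delta\rho$. It shifts the net gain $(Rn_R-\gamma_C)/2$ by $-\epsilon\,\delta U$, where
\begin{equation}\label{eps}
\epsilon=\frac{R\gamma_C}{2(g_C\Gamma-g_R\gamma_C)}>0
\end{equation}
measures the gain saturation.

Consider $M$ vortices and $M$ antivortices, with charges $q_j=\pm1$, in a periodic square of side $l$ and area $S=l^2$. Let $\xi$ be the core size, and let $\Lambda$ be the logarithm of the typical spacing in units of $\xi$. I take $\Lambda\to\infty$ at fixed $M$, with
\[
A,\epsilon=O(1/\Lambda),\qquad \nu\equiv\epsilon-A,\qquad |\nu|\Lambda<\pi/2 .
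\]
Small $\epsilon$ is reached by lowering $\gamma_C$ at fixed $R$, $\gamma_R$ and $\rho_0$. All effects of the reservoir on the core, including its time lag, are then $O(\epsilon)$. The expansion follows the method developed for spiral waves in Refs.~\cite{Hagan,ACW}, mainly for a real diffusion coefficient. Vectors are identified with complex numbers.

Outside the cores, derivatives of the density can be dropped. Without noise, the phase $\theta$, measured from that of the uniform state, satisfies
\begin{align*}
\nabla^2\theta+A(\nabla\theta)^2&=-2\epsilon\,\delta U,\\
\partial_t\theta+\tfrac12(\nabla\theta)^2&=-\delta U+\tfrac12A\nabla^2\theta .
\end{align*}
Eliminating $\delta U$ and neglecting $\epsilon A$ gives the Kardar-Parisi-Zhang form~\cite{Altman}
\begin{equation}\label{KPZ}
\nabla^2\theta=\nu(\nabla\theta)^2+2\epsilon\,\partial_t\theta+Q(t).
\end{equation}
The uniform term $Q$ accounts for the adjustment of the mean density, and is fixed by periodicity.

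Let $\zeta=r\ee^{i\varphi}$ be the position relative to a vortex of charge $q$ and velocity $V$, and let $s=\ln(r/\xi)$. In the layer between the core and the neighboring vortices, write
\[
\theta=q\varphi+\int^s\kappa(s')\,\dd s'+w(s)\cdot\zeta .
\]
Thus $\kappa/r$ is the radial flow, and $w$ is the ambient flow seen at distance $r$. Both vary on the scale $s\sim\Lambda$. Insert this in Eq.~(\ref{KPZ}) with $\partial_t\theta=-V\cdot\nabla\theta$, and use $\nabla^2(w\cdot\zeta)\simeq2w'\cdot\zeta/r^2$. The terms of order $r^{-2}$ and $r^{-1}$ give
\begin{equation}\label{layer}
\kappa'=\nu(1+\kappa^2),\qquad w'=(\kappa-iq)(\nu w-\epsilon V).
\end{equation}
The core is conservative up to $O(1/\Lambda)$. It therefore emits no flow and moves with its surroundings, so that $\kappa(0)=0$ and $w(0)=V$. The solution is $\kappa=\tan\nu s$ and $\nu w-\epsilon V=-AV(1-iq\kappa)$. At the outer edge, $s=\Lambda$,
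\begin{gather}
\kappa=\nu\sigma,\qquad w=(1+iq\alpha)V,\nonumber\\
\alpha=A\sigma,\qquad \sigma=\frac{\tan\nu\Lambda}{\nu}>0,\label{edge}
\end{gather}
with $\sigma=\Lambda$ for $\nu=0$.

Between the vortices, the right side of Eq.~(\ref{KPZ}) is uniform up to $O(1/\Lambda)$. With vortices at $x_k$, the flow there is
\begin{equation}\label{flow}
u(x)=\sum_k(\kappa+iq_k)K(x-x_k).
\end{equation}
Here $K$ is the periodic Coulomb field. It is odd and curl-free, $\nabla\cdot K=2\pi(\delta-1/S)$, and $K(\zeta)=1/\zeta^*+O(|\zeta|/l^2)$. As is usual for periodic point vortices~\cite{Weiss}, the mean flow is held at zero (see Appendix~\ref{app:bc}). Equating $w$ to the flow of the other vortices yields
\begin{gather}
\dd x_j=\sum_{k\ne j}c_{jk}K(x_j-x_k)\,\dd t+\sqrt{2D}\,\dd B_j,\nonumber\\
c_{jk}=\frac{\kappa+iq_k}{1+iq_j\alpha}.\label{gas}
\end{gather}
I have added independent planar Brownian motions $B_j$, with any $D\ge0$, as a phenomenological account of the noise. A vortex and an antivortex are removed when they meet. For $\epsilon=A$ and $D=0$, Eq.~(\ref{gas}) has the form of the law proved for the damped Gross-Pitaevskii equation~\cite{Miot}.

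The radial forces are set by ${\rm Re}\,c_{jk}$. It equals $-a$ for unlike pairs and $b$ for like pairs, where
\begin{equation}\label{ab}
a=\frac{(2A-\epsilon)\sigma}{1+\alpha^2},\qquad b=\frac{\epsilon\,\sigma}{1+\alpha^2}.
\end{equation}
Equilibrium models have $a=b$. Here $b/a=\epsilon/(2A-\epsilon)$, and in the limit $\epsilon/A\to0$
\begin{equation}\label{line}
b=0,\qquad a=\sin2A\Lambda,\qquad\kappa=-\tan A\Lambda .
\end{equation}
The reason is that energy relaxation acts twice. It makes each vortex a sink~\cite{Solnyshkov}, and it produces friction. The two effects add for unlike vortices and cancel for like ones. Appendix~\ref{app:check} confirms the cancellation by an independent calculation.

\section{Results}

From now on the statements concern Eq.~(\ref{gas}), with arbitrary constants ${\rm Im}\,c_{jk}$. Let $M(t)$ be the number of pairs, with $M(0)=M_0$.

{\bf Theorem.} {\it Let $a>0$, $b=0$ and $D\ge0$, and let the initial positions be independent and uniform. Then $M(t)$ is a Markov chain that steps from $M$ to $M-1$ at the rate
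\begin{equation}\label{rate}
\omega_M=4\pi aM^2/S .
\end{equation}
Given the history of $M$ up to time $t$, the positions at time $t$ are independent and uniform.}

The proof is given below, after the consequences. Neither the noise nor the transverse forces appear in the answer, however strong they are compared with $a$.

The chain resembles Kingman's coalescent~\cite{Kingman} and is solved in the same way. For $0\le j\le M$ define
\[
p_j(M)=\binom{2M}{M+j}\Big/\binom{2M}{M},
\]
and set $p_j(M)=0$ for $j>M$. Since $p_j(M-1)=(1-j^2/M^2)\,p_j(M)$, the average of $p_j(M(t))$ decays as $\ee^{-\omega_jt}$. The binomial identities $2\sum_{j\ge1}jp_j(M)=M$ and $1+2\sum_{j\ge1}(-1)^jp_j(M)=\delta_{M,0}$ then give
\begin{align}
\langle M(t)\rangle&=2\sum_{j\ge1}j\,p_j(M_0)\,\ee^{-4\pi aj^2t/S},\label{mean}\\
\Prob[M(t)=0]&=1+2\sum_{j\ge1}(-1)^jp_j(M_0)\,\ee^{-4\pi aj^2t/S}.\nonumber
\end{align}
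These formulas hold at all times and sizes. For $M_0\to\infty$ one has $p_j\to1$, and they depend only on $at/l^2$. This is finite-size scaling with $z=2$ exactly. The mean time to remove all vortices tends to $\pi l^2/24a$.

In a large system $M(t)$ is self-averaging. With $n_0=M_0/S$, put
\begin{equation}\label{decay}
m(t)=\frac{S}{4\pi a(t+t_0)},\qquad t_0=\frac1{4\pi an_0}.
\end{equation}
Then $M(t)/m(t)\to1$ in probability whenever $m(t)\to\infty$, as follows from Eq.~(\ref{stab}) below. The pair density is therefore
\begin{equation}\label{density}
n(t)=\frac{n_0}{1+4\pi an_0t}.
\end{equation}
This is Langevin's recombination law~\cite{Langevin}. It is normally an approximation that ignores correlations, but here no correlations develop.

The fluctuations are also determined. The time $T_m$ at which $m$ pairs remain is a sum of independent exponential times. Its variance is $\sum_{M>m}\omega_M^{-2}\simeq m/(3\omega_m^2)$. By the central limit theorem, $M(t)$ is Gaussian with variance $m/3$ when $1\ll m\ll M_0$.

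I now turn to the scaling form~(\ref{scaling}). In the vortex model, $g^{(1)}(d,t)=\langle\exp(i\int_0^du\cdot\dd x)\rangle$, with the integral taken along a straight segment. By the Theorem the average factorizes:
\begin{gather*}
g^{(1)}=\big\langle(G_+G_-)^{M(t)}\big\rangle,\qquad
G_\pm=\int\frac{\dd^2y}{S}\,\ee^{i\Phi_\pm(y)},\\
\Phi_\pm(y)=\int_0^d[(\kappa\pm i)K(x-y)]\cdot\dd x .
\end{gather*}
The phase $\Phi_\pm$ is odd under reflection of $y$ through the midpoint of the segment, so $G_\pm$ is real. Take $d\ll l$. The region $|y|<2d$ contributes $O(d^2/S)$ to $1-G_\pm$. Outside it,
\[
\Phi_\pm=\sqrt{1+\kappa^2}\,\frac{d}{|y|}\cos(\varphi-\varphi_\pm)+O\Big(\frac{d^2}{|y|^2}+\frac dl\Big),
\]
where $\varphi$ is the polar angle of $y$ and $\varphi_\pm$ are constants. Expanding $\cos\Phi_\pm$ and integrating gives
\[
1-G_\pm=\frac\pi2(1+\kappa^2)\frac{d^2}{S}\Big[\ln\frac ld+O(1)\Big].
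\]
Now define
\begin{equation}\label{L}
L(t)=\left[\frac{8\ln4}{1+\kappa^2}\;\frac{a\,(t+t_0)}{\ln m(t)}\right]^{1/2}.
\end{equation}
For $d=xL$ one has $\ln(l/d)=\frac12(1+o(1))\ln m$, and so $m(2-G_+-G_-)\to x^2\ln4$. Since $M/m\to1$,
\begin{equation}\label{collapse}
g^{(1)}\big(xL(t),t\big)\to4^{-x^2}\quad\text{as }m(t)\to\infty .
\end{equation}
This proves the collapse, with $z=2$, and gives both $f$ and the amplitude of $L$. The logarithm in Eq.~(\ref{L}) depends on the system size because uncorrelated vortices do not screen each other. Its origin differs from that of the XY logarithm.

The Theorem follows from a count of phase-space volume. Liouville's theorem was used in Ref.~\cite{Durr} to exclude collisions of ideal vortices, and here it gives their rate. Let $X$ be the list of the $2M$ positions, $\dd X$ the uniform probability measure, and $v$ the drift in Eq.~(\ref{gas}). As long as no two positions coincide, the divergence of $v$ is constant:
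\begin{equation}\label{div}
\nabla\cdot v=\lambda_M=\frac{4\pi}{S}\big[aM^2-bM(M-1)\big].
\end{equation}
Let $\tau$ be the time of the first collision of any kind. Let $\mu_{jk}$ be the uniform probability measure on the set $x_j=x_k$, and put $a_+=\max(a,0)$.

{\bf Lemma.} {\it Let $b\ge0$, $D\ge0$, and let the initial distribution be at most $C_0\,\dd X$. Then
\begin{equation}\label{b1}
\Prob(\tau>t,\,X_t\in\dd X)\le C_0\,\ee^{-\lambda_Mt}\,\dd X .
\end{equation}
If $\tau<\infty$, the positions almost surely have a limit $X_\tau$, and
\begin{multline}\label{b2}
\Prob(\tau\in\dd t,\,X_\tau\in\dd X)\\
\le C_0\,\frac{4\pi a_+}{S}\,\ee^{-\lambda_Mt}\,\dd t\sum\mu_{jk}(\dd X),
\end{multline}
where the sum runs over the $M^2$ unlike pairs.}

The Lemma is proved in Appendix~\ref{app:lemma}. It shows in particular that only binary collisions of unlike vortices occur, so the evolution can be continued after each one.

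To prove the Theorem, take $b=0$ and $C_0=1$, so that $\lambda_M=\omega_M$. By Eq.~(\ref{b1}), $\tau$ is almost surely finite. The left side of Eq.~(\ref{b2}) therefore has total mass one. The right side has mass $\omega_M/\lambda_M=1$ as well, so the two sides are equal. Hence $\tau$ is exponential with rate $\omega_M$, and the survivors are uniform and independent of $\tau$. Next, $\Prob(\tau>t)=\ee^{-\omega_Mt}$ forces equality in Eq.~(\ref{b1}), so the positions are also uniform between collisions. The survivors satisfy the hypothesis with $M-1$ pairs, and induction completes the proof.

The result is stable under small changes of the forces and of the initial state. Let $0\le b\le a/4$, and let the initial distribution be at most $C_0\,\dd X$. Put $\bar T_m=\sum_{M=m+1}^{M_0}\omega_M^{-1}$. Then for $1\le m<M_0$ and $0<\delta\le1/3$,
\begin{multline}\label{stab}
\Prob\Big(|T_m-\bar T_m|\ge\frac{\delta S}{4\pi am}\Big)\\
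\le2C_0\exp\Big(\frac{3b}{2a}M_0-\frac38\delta^2m\Big).
\end{multline}
To see this, take $h=\pm y\,\omega_m$ with $y=3\delta/4$. Multiply Eq.~(\ref{b2}) by $\ee^{ht}$ and integrate over $t$. The weighted distribution of the survivors is at most $C_0\,\omega_M/(\lambda_M-h)$ times the uniform one. Iterating, and using $\lambda_M\ge(1-b/a)\omega_M$, gives
\[
\langle\ee^{hT_m}\rangle\le C_0\prod_{M=m+1}^{M_0}\frac1{1-e_M},\qquad e_M=\frac ba+\frac h{\omega_M}.
\]
Since $|e_M|\le1/2$, we have $-\ln(1-e_M)\le e_M+e_M^2$. Also $\sum_{M>m}(m/M)^4\le m/3$. Therefore
\[
\ln\langle\ee^{h(T_m-\bar T_m)}\rangle\le\ln C_0+\frac{3b}{2a}M_0+\frac23y^2m .
\]
Markov's inequality for each sign of $h$ gives Eq.~(\ref{stab}).

For $b=0$ and $C_0=1$ this is the self-averaging used above, because $\bar T_m\simeq(S/4\pi a)(1/m-1/M_0)$. For $b>0$ and $C_0=1$, it shows that Eq.~(\ref{density}) holds in a large system with a relative error of order $(bn_0/an)^{1/2}$. The controlled range is $n\gg n_0b/a$, which grows without limit as $\epsilon/A\to0$.

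The opposite regime is $\epsilon\ge2A$. There $a\le0$, and Eq.~(\ref{b2}) shows that almost surely no collision ever occurs, for any $M$ and any $D$. Repulsion of nonequilibrium vortices was found before~\cite{Wachtel,Gladilin}; Eq.~(\ref{ab}) locates its threshold in the present model. The run of Ref.~\cite{KM} that gave $z\approx1$ has $A=0$ and lies on this side. That exponent is therefore not a scaling regime of the dilute vortex gas. Annihilation at $A=0$ must involve effects left out of Eq.~(\ref{gas}), such as sound waves, the reservoir lag, or the finite cores. This agrees with the view of Ref.~\cite{Comaron} that $z\approx1$ is a transient.

Table~\ref{table} evaluates the parameters for the samples of Ref.~\cite{KM}. The short-lived sample has small $b/a$, but the lag of its reservoir is not small, so I do not claim to reproduce it quantitatively. The long-lived sample with added energy relaxation is close to the solvable limit. In those simulations $\ln(L/\xi)$ was below 3, and corrections of order $1/\Lambda$ would be sizable.

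\begin{table}[hbt]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\gamma_C^{-1}$ & $A$ & $\epsilon$ & $b/a$ & $g_R\rho_0\gamma_C/\hbar\Gamma^2$\\
\hline
50 ps & 0 & $1.0\times10^{-3}$ & $-1$ & $4\times10^{-3}$\\
3.3 ps & 0.1 & $4.6\times10^{-3}$ & 0.023 & 4.5\\
50 ps & 0.1 & $1.0\times10^{-3}$ & 0.005 & $4\times10^{-3}$\\
\hline
\end{tabular}
\caption{Equations~(\ref{eps}) and~(\ref{ab}) for the two parameter sets of Ref.~\cite{KM}, and for the first set with $A=0.1$. The last column measures the reservoir lag, which is assumed small.}
\label{table}
\end{table}

In conclusion, the vortex gas of a polariton condensate dominated by energy relaxation can be solved exactly. For uncorrelated initial positions, dynamical scaling with $z=2$ is a theorem, and the amplitude, the scaling function and the counting statistics are explicit. Random vortex configurations can be imprinted, as modeled in Ref.~\cite{Imprint}, and Eq.~(\ref{mean}) or the variance-to-mean ratio $1/3$ would then be a direct test. Vortices created by a quench have nearly Poissonian spacings if their signs are ignored~\cite{Poisson}, but the signs are correlated. That initial state remains open, as do the limit $t\to\infty$ of an infinite system with $b>0$ and the slow growth of $\Lambda$ with time.

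\appendix

\section{Bound on the collision rate}\label{app:lemma}

Fix the Brownian paths. On the open set of initial conditions with $\tau>t$, the map $X_0\mapsto X_t$ is smooth and one-to-one. By Eq.~(\ref{div}), its Jacobian is $\ee^{\lambda_Mt}$. Changing variables and averaging over the paths gives Eq.~(\ref{b1}). Denote the density on the left side of Eq.~(\ref{b1}) by $f_t$.

The field $K$ is integrable, and hence so is $v$. By Eq.~(\ref{b1}), $\int_0^{\min(\tau,T)}|v|\,\dd t$ has a finite mean for every $T$. Thus $X_\tau$ exists when $\tau<\infty$, and it lies in one of the sets $x_j=x_k$.

Fix a pair $j,k$, and put $\zeta=x_j-x_k$, $r=|\zeta|$ and $c={\rm Re}\,c_{jk}$. Let $H(t,X)\ge0$ be smooth, with compact support in $t>0$. Let $\chi(r)$ be continuous, nonincreasing and smooth for $r>0$, with $\chi(0)=1$ and $\chi=0$ for $r\ge r_c$. With ${\cal L}=\partial_t+v\cdot\nabla+D\nabla^2$, one finds
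\begin{gather*}
{\cal L}(H\chi)=H{\cal L}_0\chi+{\cal R},\\
{\cal L}_0\chi=\frac1r\frac{\dd}{\dd r}\big(2Dr\chi'+2c\chi\big).
\end{gather*}
The imaginary parts of $c_{jk}$ and $c_{kj}$ do not enter ${\cal L}_0$, because they only rotate $\zeta$. The remainder obeys
\[
|{\cal R}|\le C\frac\chi r+C(\chi+|\chi'|)\Big(1+{\sum}'|K(x_{j'}-x_{k'})|\Big),
\]
where the sum omits the pair $j,k$, and $C$ does not depend on $\chi$. Each term of the sum contains a position other than $x_j$ and $x_k$, which can be integrated out first. Moreover,
\[
\int|\chi'|\,\dd^2\zeta=\int\frac\chi r\,\dd^2\zeta\le2\pi r_c .
\]
Hence $\int|{\cal R}|\,\dd X=O(r_c)$.

Apply It\^o's formula to $H\chi$ up to the first time at which some distance falls below a small threshold, and send the threshold to zero. For both choices of $\chi$ below, ${\cal L}_0\chi$ is bounded, so dominated convergence applies. Since $H\chi\ge0$ and $\chi(0)=1$,
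\begin{multline}\label{ito}
\big\langle H(\tau,X_\tau)\,{\bf 1}_{\{\tau<\infty,\,x_j=x_k\}}\big\rangle\\
\le\int\dd t\int f_t\,H\,{\cal L}_0\chi\,\dd X+O(r_c).
\end{multline}

Suppose first that $c=-a<0$. Let $\eta(r)$ decrease smoothly from 1 at $r\le r_c/2$ to 0 at $r\ge r_c$. If $D=0$, take $\chi=\eta$. Otherwise take
\[
\chi(r)=\gamma\int_1^\infty\eta(ru)\,u^{-\gamma-1}\,\dd u,\qquad\gamma=a/D,
\]
for which integration by parts gives $r\chi'=\gamma(\chi-\eta)$. In both cases
\[
{\cal L}_0\chi=-\frac{2a\eta'}{r}\ge0,\qquad\int{\cal L}_0\chi\,\dd^2\zeta=4\pi a .
\]
Because of this positivity, $f_t$ may be replaced by its upper bound in Eq.~(\ref{ito}). As $r_c\to0$, the right side then tends to
\[
C_0\frac{4\pi a}{S}\int\dd t\,\ee^{-\lambda_Mt}\int H\,\dd\mu_{jk}.
\]

Suppose next that $c\ge0$. Take $\chi=\tilde\eta(N^{-1}\ln(r_c/r))$, where $\tilde\eta$ rises smoothly from 0 to 1 on $[0,1]$ and is constant outside this interval. Since $c\chi'\le0$, we have ${\cal L}_0\chi\le2D|\tilde\eta''|/(Nr)^2$. The integral of this bound over $\zeta$ is $O(1/N)$. Letting $N\to\infty$ and $r_c\to0$ shows that such a pair almost surely does not collide.

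Summing over all pairs, with $H$ arbitrary, proves Eq.~(\ref{b2}).

\section{The force between like vortices}\label{app:check}

Solnyshkov {\it et al.}~\cite{Solnyshkov} simulated two like vortices with spatially uniform gain, which corresponds to $\epsilon=0$, and saw them approach. They described this as advection by the inflow, with a rate proportional to $A\Lambda$. According to Eq.~(\ref{ab}), friction cancels that logarithm. I check this to first order in $A$, without using Eq.~(\ref{layer}).

Place two vortices of charge $+1$ at $\pm d/2$, in a disk so large that the compensating gain is negligible. Let $L_z=-i\partial_\varphi$. The quantity $J=\int\psi^*(L_z-2)\psi\,\dd^2x$ is conserved at $A=0$, and equals $-\pi\rho_0d^2/2$ for $d\gg\xi$. Equation~(\ref{GPE}) gives
\[
\frac{\dd J}{\dd t}=-AI,\qquad I={\rm Re}\int\nabla\psi^*\cdot\nabla(L_z-2)\psi\,\dd^2x ,
\]
and $I$ may be evaluated on the conservative solution. Choose units with $d=2$, and cut out disks of radius $r_c$ around the vortices, where $\xi\ll r_c\ll1$.

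Outside the disks, $\theta=\arg Z$ with $Z=x^2-1$. The integrand is $\rho_0(\nabla\theta)^2(\partial_\varphi\theta-2)$, and $\partial_\varphi\theta-2=2\,{\rm Re}\,Z^{-1}$. The $Z$ plane is covered twice, so this region contributes $4\rho_0\int|Z|^{-2}\,{\rm Re}\,Z^{-1}\,\dd^2Z$. Its boundary is $|Z|^{-1}=(2r_c)^{-1}-\frac14\cos(\arg Z)+O(r_c)$. The integral therefore equals $-\pi\rho_0$.

Inside the disk around $x=1$, $\psi\simeq\psi_0\ee^{iy/2}$. Here $\psi_0$ is the static vortex, and $y$ is the coordinate along its motion. The most singular term of the integrand is odd and integrates to zero. The next term is
\[
|\partial_y\psi_0|^2-\tfrac12|\nabla\psi_0|^2-\tfrac14\partial_y^2|\psi_0|^2 .
\]
Its first two parts cancel by rotational symmetry, and the third is a vanishing boundary term. The other disk is equivalent. Thus $I=-\pi\rho_0$, and
\[
\frac{\dd}{\dd t}d^2=-2A .
\]
Like vortices do approach, but the rate contains no logarithm. For an unlike pair the corresponding rate is $-4a\simeq-8A\Lambda$. The residual attraction is smaller by a factor $1/4\Lambda$, and belongs to the terms neglected in Eq.~(\ref{gas}).

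\section{Strictly periodic boundary conditions}\label{app:bc}

Holding the mean flow at zero amounts to a twist in the boundary condition for $\psi$. If $\psi$ is strictly periodic, a uniform flow $U$ is added to Eq.~(\ref{flow}). It is a linear function of $\sum_jq_jx_j$, defined up to the lattice $(2\pi/l)\mathbb{Z}^2$, and it is unchanged by an annihilation. The configuration space then has one sheet for each lattice vector, and $\lambda_M$ is shifted by a term of order $M/S$.

The finite-size formulas~(\ref{mean}) no longer apply. The proof of the Lemma is local, however, and it still holds for trajectories along which $|U|\le U_{\max}$. For these trajectories and large $m$, the bound~(\ref{stab}) acquires two factors. The first is the number of accessible sheets, $O(1+U_{\max}^2l^2)$. The second, from the shift of $\lambda_M$, is a power of $M_0/m$. Neither competes with the exponential in Eq.~(\ref{stab}) when $S\to\infty$ at fixed densities. Equation~(\ref{density}) thus remains valid, provided that the mean flow grows at most as a power of $l$.

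\begin{thebibliography}{99}
\bibitem{Bray} A. J. Bray, Adv. Phys. {\bf 43}, 357 (1994).
\bibitem{Yurke} B. Yurke, A. N. Pargellis, T. Kovacs, and D. A. Huse, Phys. Rev. E {\bf 47}, 1525 (1993).
\bibitem{KM} M. Kulczykowski and M. Matuszewski, Phys. Rev. B {\bf 95}, 075306 (2017).
\bibitem{Comaron} P. Comaron, G. Dagvadorj, A. Zamora, I. Carusotto, N. P. Proukakis, and M. H. Szyma\'nska, Phys. Rev. Lett. {\bf 121}, 095302 (2018).
\bibitem{Groszek} A. J. Groszek, P. Comaron, N. P. Proukakis, and T. P. Billam, arXiv:2006.13284; see also A. J. Groszek and T. P. Billam, arXiv:2601.02687.
\bibitem{Wachtel} G. Wachtel, L. M. Sieberer, S. Diehl, and E. Altman, Phys. Rev. B {\bf 94}, 104520 (2016).
\bibitem{Gladilin} V. N. Gladilin and M. Wouters, New J. Phys. {\bf 19}, 105005 (2017); arXiv:1810.06365.
\bibitem{Zamora} A. Zamora, N. Lad, and M. H. Szyma\'nska, arXiv:2003.01743.
\bibitem{Ispolatov} I. Ispolatov and P. L. Krapivsky, Phys. Rev. E {\bf 53}, 3154 (1996).
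\bibitem{Ginzburg} V. V. Ginzburg, L. Radzihovsky, and N. A. Clark, Phys. Rev. E {\bf 55}, 395 (1997).
\bibitem{Mazenko} G. F. Mazenko and R. A. Wickham, arXiv:cond-mat/9612054.
\bibitem{Chesler} P. M. Chesler and A. Lucas, arXiv:1411.2610.
\bibitem{Tardy} P. van Meurs and Y. Tardy, arXiv:2605.16788.
\bibitem{WC} M. Wouters and I. Carusotto, Phys. Rev. Lett. {\bf 99}, 140402 (2007).
\bibitem{Hagan} P. S. Hagan, SIAM J. Appl. Math. {\bf 42}, 762 (1982).
\bibitem{ACW} M. Aguareles, S. J. Chapman, and T. Witelski, arXiv:0901.1970; arXiv:1909.13554.
\bibitem{Altman} E. Altman, L. M. Sieberer, L. Chen, S. Diehl, and J. Toner, Phys. Rev. X {\bf 5}, 011017 (2015).
\bibitem{Weiss} J. B. Weiss and J. C. McWilliams, Phys. Fluids A {\bf 3}, 835 (1991).
\bibitem{Miot} E. Miot, arXiv:0810.4782.
\bibitem{Solnyshkov} D. Solnyshkov, I. Septembre, and G. Malpuech, arXiv:2309.06269.
\bibitem{Kingman} J. F. C. Kingman, Stochastic Process. Appl. {\bf 13}, 235 (1982).
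\bibitem{Langevin} P. Langevin, Ann. Chim. Phys. {\bf 28}, 433 (1903).
\bibitem{Durr} D. D\"urr and M. Pulvirenti, Commun. Math. Phys. {\bf 85}, 265 (1982).
\bibitem{Imprint} P. Comaron, M. Matuszewski, D. Sanvitto, D. Ballarini, and A. S. Lanotte, arXiv:2607.29475.
\bibitem{Poisson} M. Thudiyangal and A. del Campo, arXiv:2401.09525.
\end{thebibliography}

\end{document}
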